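\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zhat}{\hat{\Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\genus}{genus}

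\title{An unconditional bound on the level of isolated points on $X_1(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a strong form of Serre's uniformity conjecture, Bourdon, Ejder, Liu, Odumodu and Viray showed that a non-cuspidal non-CM isolated point $x\in X_1(n)$ has isolated image on $X_1(\gcd(n,M))$, where $M$ depends only on the degree of $j(x)$. We prove a version of this theorem in every degree and with no hypothesis. The level acquires one explicit factor, which is trivial unless $\Q(j(x))$ has an automorphism of order two, and whose large prime divisors cannot be omitted. Consequently the finiteness of isolated $j$-invariants is equivalent to the boundedness of non-CM isogenies. For example, it holds in every real abelian field.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Mazur \cite{Maz} and Merel \cite{Mer}, the curve $X_1(n)/\Q$ has no non-cuspidal points of a given degree once $n$ is large. Among the points that do occur, the hardest to find are those that do not move in a family. Following \cite{BELOV}, we call a closed point $x$ \textsf{isolated} if it belongs to no family of effective divisors parametrized by $\PP^1$ or by an abelian variety of positive rank. We call it \textsf{sporadic} if only finitely many points have degree at most $\deg(x)$. An \textsf{isolated $j$-invariant} is the image on the $j$-line of an isolated point of some $X_1(n)$. A point that is neither a cusp nor a CM point will be called \textsf{non-special}.

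Bourdon, Ejder, Liu, Odumodu and Viray \cite[Theorem 1.6]{BELOV} proved that non-special isolated points whose $j$-invariants have bounded degree descend to isolated points of bounded level. Their theorem assumes that Serre's open image theorem is uniform over fields of bounded degree. In this paper we determine what is true without that assumption. The answer involves the following integer.

\begin{definition}
For a non-CM $j\in\Qbar$, let $A(j)$ be the product of the primes $p$ for which there is a point $y\in X_0(p)(\Q(j))$ above $j$ that is Galois conjugate to its Atkin--Lehner image $w_p(y)$.
\end{definition}

For each such $p$, the involution $w_p$ induces an automorphism of order two of $\Q(y)=\Q(j)$, and different primes give different automorphisms. So the product is finite, and $A(j)=1$ if $\Q(j)$ has no automorphism of order two.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a positive integer $M=M(d)$ with the following property. Let $x\in X_1(n)$ be a non-special point such that $j=j(x)$ has degree at most $d$, and let
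\[
f\colon X_1(n)\to X_1\bigl(\gcd(n,\,M\cdot A(j))\bigr)
\]
be the natural map. Then $\deg(x)=\deg(f)\deg(f(x))$. In particular, if $x$ is isolated, respectively sporadic, then so is $f(x)$.
\end{theorem}

The factor $A(j)$ is optimal up to a constant depending on $d$. If $p\mid A(j)$ and $p>229d$, then $X_1(p)$ has a sporadic point above $j$ (Lemma~\ref{lem:sporadic}), whereas $X_1(1)$ has no isolated points. So $p$ cannot be omitted. This identifies the exact hypothesis needed in \cite[Theorem 1.6 and Corollary 1.7]{BELOV}.

\begin{cor}\label{cor:degree}
Fix $d\ge1$. There are only finitely many isolated $j$-invariants of degree at most $d$ for which $\Q(j)$ has no automorphism of order two. Moreover, the following are equivalent.
\begin{enumerate}
\item Theorem~\ref{thm:main} holds for $d$ without the factor $A(j)$.
\item There are only finitely many isolated $j$-invariants of degree at most $d$.
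\item For large primes $p$, the curve $X_0(p)$ has no non-special point of degree at most $d$.
\item For large primes $p$, the curve $X_0^+(p)=X_0(p)/w_p$ has no non-special point of degree at most $d/2$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:field}
A number field $k$ contains only finitely many isolated $j$-invariants if and only if the prime degrees of $k$-rational isogenies of non-CM elliptic curves over $k$ are bounded. Both statements hold in each of the following cases.
\begin{enumerate}
\item[a)] No subfield of $k$ has an automorphism of order two.
\item[b)] The field $k$ is abelian over $\Q$ and contains the Hilbert class field of no imaginary quadratic field.
\item[c)] The generalized Riemann hypothesis holds, and $k$ contains no such Hilbert class field.
\end{enumerate}
\end{cor}

Case b) includes all real abelian fields and all but nine quadratic fields. Outside the quadratic case it uses the recent zero-free half-plane of \cite{OAI}.

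We do not prove that $A(j)$ is bounded in terms of $d$. By Corollary~\ref{cor:degree}, this is equivalent already for $d=2$ to the absence of non-special rational points on $X_0^+(p)$ for large $p$. Our method gives no information about such points, because every newform on $X_0^+(p)$ has vanishing central value.

\subsection{Prior work}
The unconditional finiteness theorems in the literature restrict the level or the degree of the point. For rational $j$ they cover points of odd degree \cite{BGRW}, prime-power level \cite{Ejd,BE}, and levels with at most two prime factors \cite{Bou}. For $j$ of bounded degree they cover prime-power level \cite{Cal}. Conjectural lists of the rational isolated $j$-invariants are given in \cite{BHK,Ter}.

The closest work is that of Bourdon \cite{Bou}. She shows that finiteness of isolated $j$-invariants implies the boundedness of non-CM isogenies, which is (2)$\Rightarrow$(3) above. She also identifies entanglement between Cartan primes as the remaining obstacle over $\Q$, and suggests using rank zero quotients against it.

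Turcas \cite{Tur} deduces Serre uniformity in bounded degree from the Bombieri--Lang conjecture. He reports that Alp\"oge has announced both statements, in an archive that omits the proofs. Either statement would bound $A(j)$ in terms of $d$. We use neither.

Our method combines several known ideas. Rank zero quotients were introduced by Mazur and Merel, and were applied to covers of non-split Cartan curves in \cite{DM,LFL}. Parent \cite{Par} combined them with Mumford's inequality \cite{Mum} to bound heights on $X_0(p)$. Playing a height bound against an isogeny estimate is the strategy of Bilu and Parent \cite{BP}. We use no formal immersions. Instead, functional equations supply explicit relations among the Hecke translates of a point, and we show that these translates are too nearly orthogonal to satisfy the relations.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:heights} estimates the height pairing on a modular curve uniformly in the level, and Section~\ref{sec:hecke} applies this to Hecke translates. In Section~\ref{sec:large} we deduce restrictions on Galois images at large primes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:cor}.

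\section{Background and notation}\label{sec:background}

\subsection{Conventions}
We write $h$ for the absolute logarithmic Weil height on $\PP^1$, and $h(x)=h(j(x))$ for a point $x$ of a modular curve. A sum $\sum_v$ runs over the places of a number field $F$ containing all the data, and includes the weights $[F_v:\Q_v]/[F:\Q]$. The absolute value at $v$ extends the usual one on $\Q_v$. In Sections~\ref{sec:heights}--\ref{sec:large}, points are geometric points, and sums over divisors count multiplicities.

\subsection{Modular curves}
Let $\GG=\GL_2(\Af)$, with the Haar measure giving $\GL_2(\Zhat)$ volume $1$, and put $\|g\|=|\det g|^{-1}\in\Q_{>0}$. A point of infinite level is a pair $z=(E,\alpha)$, where $E/\Qbar$ is an elliptic curve up to isogeny and $\alpha$ is an $\Af$-basis of its rational Tate module. We define $j(z)$ using the curve whose Tate module is $\alpha(\Zhat^2)$. The group $\GG$ acts on the right and commutes with Galois. The subgroup $\Q^\times$ acts trivially, and it is the full stabilizer of a non-CM point.

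For a compact open subgroup $K\ni-1$, let $X_K/\Q$ be the compactified quotient by $K$, and let $J_K=\operatorname{Pic}^0(X_K)$. The curve is geometrically connected if $\det K=\Zhat^\times$. We write $X(N)$ for the curve attached to $K(N)=\{g\in\GL_2(\Zhat):g\equiv\pm1\bmod N\}$.

For $x\in X_K(\Qbar)$, let $[x]\in J_K(\Qbar)\otimes\Q$ be the class of $x$ minus a cusp on the same component. By the Manin--Drinfeld theorem, this class is independent of the cusp and is compatible with pullback and pushforward. In particular, the classes in a fiber of a map to a modular curve of genus $0$ sum to zero. Let $\pair xy$ be the N\'eron--Tate pairing of $[x]$ and $[y]$. It satisfies the projection formula, and it vanishes for points on different components.

\subsection{Isogenies}
An isogeny of degree $n$ changes $h(j)$ by at most $12\log n+10$ \cite[Theorem 1.1]{Paz}. We also need the isogeny theorem of Masser and W\"ustholz in the following form.

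\begin{theorem}[{\cite[Th\'eor\`eme 1.4]{GR}}]\label{thm:isog}
There is an absolute constant $c$ with the following property. If $B$ and $B'$ are isogenous abelian varieties of dimension at most $2$ over a number field $F$, then there are isogenies in both directions of degree $\ll([F:\Q]\max(1,h_{\rm Fal}(B)))^c$.
\end{theorem}

\subsection{Isolated points and Galois representations}
We use five unconditional results of \cite{BELOV}.
\begin{enumerate}
\item[(B1)] Sporadic points are isolated, and a curve has finitely many isolated points (Theorem 4.2).
\item[(B2)] If $f$ is a finite map of curves, $\deg(x)=\deg(f)\deg(f(x))$, and $x$ is isolated, respectively sporadic, then so is $f(x)$ (Theorem 4.3).
\item[(B3)] Let $G\subset\GL_2(\Zhat)$ be a subgroup whose image modulo a prime $p>5$ contains $\SL_2(\F_p)$, and let $p\nmid n$. Then the kernel of $G\bmod p^an\to G\bmod n$ contains $\SL_2(\Z/p^a\Z)$ (Proposition 3.2).
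\item[(B4)] Fix $d$ and a finite set $S$ of primes. There is an open subgroup of $\prod_{\ell\in S}\GL_2(\Z_\ell)$ contained in the Galois image of every non-CM elliptic curve over a field of degree at most $d$ (Proposition 6.1).
\item[(B5)] For an odd prime $p$, a point of $X_1(p)$ of degree less than $7(p^2-1)/3200$ is sporadic (Lemma 7.2).
\end{enumerate}

\section{The height pairing on a modular curve}\label{sec:heights}

Let $N\ge3$, and let $X$ be the quotient of a geometric component of $X(N)$ by a subgroup of $\SL_2(\Z/N\Z)$. Let $\mu$ be the degree of $j\colon X\to\PP^1$, and let $e_y$ be its ramification index at $y$. Put $L_v=\log N$ if $v$ is archimedean or divides $6N$, and $L_v=0$ otherwise. Then $\sum_vL_v\ll L:=\log^2N$.

\begin{prop}\label{prop:mumford}
The following estimates hold with absolute implied constants.
\begin{enumerate}
\item If $x\ne y$, then $\pair xy\le(h(x)+h(y)+O(L))/\mu$.
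\item If $x$ is non-special, then $\pair xx\ll h(x)+L$, and
\[
\pair xx=\frac{2\genus(X)}{\mu}h(x)+\sum_y\Bigl(1-\frac1{o_y}\Bigr)\pair xy+O(L).
\]
Here $y$ runs over the elliptic points of $X$, and $o_y\in\{2,3\}$ is the order of $y$.
\end{enumerate}
\end{prop}

\subsection{Green functions}
At a place $v$, give $\PP^1$ the uniform probability measure on $|j|=1$ if $v$ is archimedean, and the Dirac measure at the Gauss point otherwise. Let $m_v$ be $\mu^{-1}$ times its pullback to the complex or Berkovich analytification of $X$. Let $\lambda_v(x,y)$ be the associated symmetric Green function (see \cite{Zha}). As a function of $y$, it has Laplacian $\delta_x-m_v$, has the singularity $-\log|t|$ in a local parameter $t$ at $x$, and has mean zero for $m_v$. On the $j$-line it is
\[
\lambda^1_v(a,b)=\log^+|a|+\log^+|b|-\log|a-b|,
\]
so that $\sum_v\lambda_v^1(a,b)=h(a)+h(b)$.

For a covering $\pi\colon X\to X'$ of curves of this kind, the defining properties give
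\begin{equation}\label{eq:fiber}
\sum_{y\in\pi^*(y')}\lambda_v(x,y)=\lambda_v^{X'}(\pi(x),y').
\end{equation}
The N\'eron--Tate pairing of disjoint divisors $D,D'$ of degree zero is $-\sum_v\lambda_v(D,D')$. Apply this to $x-\mu^{-1}j^*(a)$ and $y-\mu^{-1}j^*(b)$ and use \eqref{eq:fiber}. The result is
\begin{equation}\label{eq:neron}
\pair xy=\frac{h(x)+h(y)}{\mu}-\sum_v\lambda_v(x,y)\qquad(x\ne y).
\end{equation}

\begin{lemma}\label{lem:lower}
We have $-O(L_v/\mu)\le\lambda_v(x,y)\le\lambda_v^1(j(x),j(y))+O(L_v)$.
\end{lemma}

\begin{proof}
By \eqref{eq:fiber}, the second inequality follows from the first. For the first, we may replace $N$ by $12N$ and take $X$ to be a component of $X(N)$. By the minimum principle in each variable, we may assume that $x$ and $y$ lie in the support of $m_v$. If $v$ is finite and $v\nmid N$, this support is a single point because of good reduction, and then $\lambda_v(x,y)=0$.

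Suppose that $v\mid p$ and $p^a\,\|\,N$ with $a\ge1$. The support consists of the points given by the Igusa components of the special fiber, and $\SL_2(\Z/N\Z)$ permutes these as it permutes $\PP^1(\Z/p^a\Z)$ \cite[Theorem 13.7.6]{KM}. So we may assume that $x$ corresponds to the component containing the cusp $\infty$. Then $x$ is the only point above its image in $X_0(p^a)$, and by \eqref{eq:fiber} we may replace $X$ by $X_0(p^a)$. There $\lambda_v(x,y)=\lambda_v(\infty,y)$.

The modular unit
\[
u=\Delta(p^a\tau)^p\,\Delta(p^{a-1}\tau)^{-1}\Delta(\tau)^{1-p}
\]
has divisor $(p-1)(\mu\cdot\infty-j^*(\infty))$. Hence, on the support of $m_v$, the function $\mu\lambda_v(\infty,\cdot)$ differs from $-(p-1)^{-1}\log|u|$ by a constant. The functions $p^{12i}\Delta(p^i\tau)/\Delta(\tau)$ and $\Delta(\tau)/\Delta(p^i\tau)$ are integral over $\Z[j]$. So $\mu\lambda_v(\infty,\cdot)$ varies by at most $36a\log p$ on the support. Its mean is zero, and the bound follows.

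Finally let $v$ be archimedean. Let $\mathcal K_t\ge0$ be the heat kernel of the open hyperbolic surface, whose area is $V=\pi\mu/3$, and put $\lambda^{\rm hyp}=2\pi\int_0^\infty(\mathcal K_t-V^{-1})\,dt$. For a divisor $D$ of degree zero, $\lambda^{\rm hyp}(D,\cdot)$ is harmonic away from $D$ and square integrable, so it extends harmonically over the cusps. Therefore $\lambda_v(x,y)-\lambda^{\rm hyp}(x,y)=f(x)+f(y)$ for some function $f$. Summing over fibers shows that $\mu f$ is a fixed function of $j$. Thus $f=O(1/\mu)$ above $|j|=1$.

Selberg's bound $3/16$ for the spectral gap \cite{Sel} gives, for $t\ge1$,
\[
|\mathcal K_t(x,y)-V^{-1}|\le e^{-3(t-1)/16}\,\mathcal K_1(x,x)^{1/2}\,\mathcal K_1(y,y)^{1/2}.
\]
The kernel $\mathcal K_1(x,x)$ is at most the kernel of level one, which is bounded on $|j|=1$. Use $\mathcal K_t\ge0$ for $t\le6\log\mu$, and the displayed bound for larger $t$. This gives $\lambda^{\rm hyp}(x,y)\ge-O(\log\mu)/\mu$.
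\end{proof}

\subsection{Good discs}
Let $U\subset\PP^1(\C_v)$ be an open disc with center $b$, identified with the unit disc by a coordinate $s$ vanishing at $b$. We call $U$ \textsf{good} if $j^{-1}(U)$ is a disjoint union of unit discs $U_y$, one for each $y$ above $b$, with coordinates $t$ such that $s=t^{e_y}$. The \textsf{inner part} of $U$ is $\{|s|<1/2\}$ if $v$ is archimedean, and is all of $U$ otherwise.

Let $q$ be the Tate parameter. The \textsf{cusp disc} has coordinate $s=q$ at a finite place and $s=e^{4\pi}q$ at an archimedean place. It is good by Tate uniformization.

\begin{lemma}\label{lem:good}
There are $\kappa_v\in(0,1]$ with $\log(1/\kappa_v)\ll L_v$ and the following property. Let $r\le1$, and let $|b|\le1$ if $v$ is finite. If the disc $|j-b|<r$ contains no point of $\{0,1728\}\setminus\{b\}$, then every concentric disc of radius at most $\kappa_vr$ is good.
\end{lemma}

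\begin{proof}
We may take $\kappa_v=1$ if $v$ is archimedean. We may also do so if $v\nmid6N$, since then the cover has good reduction and is tame.

Suppose that $v\mid p\mid6N$. After the substitution $s=t^e$ with a suitable $e\le3$, the normalized cover is \'etale. By the theorem of Dwork and Robba \cite[Theorem 3.1]{DR}, a finite \'etale cover of degree $\mu$ of the open unit disc splits over $|t|<(\mu p^{1/(p-1)})^{-1}$. So $\kappa_v=(2\mu)^{-3}$ works.
\end{proof}

For $x,x'$ above a good disc $U$, let $\lambda_U(x,x')$ be the Green function of $j^{-1}(U)$ with zero boundary values. It vanishes unless both points lie in the same $U_y$. In that case it is $-\log|t-t'|$, plus $\log|1-t\bar t'|$ if $v$ is archimedean.

\begin{lemma}\label{lem:disc}
Let $U$ be the cusp disc, or a good disc $|j-b|<r\le1$ with $\log^+|b|+\log(1/r)\ll L_v$. If $j(x)$ and $a$ lie in the inner part of $U$, then
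\[
\sum_{x'\in j^*(a),\ x'\ne x}|\lambda_v(x,x')-\lambda_U(x,x')|\ll L_v.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $a\ne j(x)$. The function $\lambda_v(x,\cdot)-\lambda_U(x,\cdot)$ is harmonic on each $U_y$, after subtracting $\mu^{-1}\log^+|j|$ if $U$ is a finite disc. By Lemma~\ref{lem:lower} and the minimum principle, it is at least $-O(L_v/\mu)$. By \eqref{eq:fiber}, its sum over $j^*(a)$ is $\lambda_v^1(j(x),a)$ minus the Green function of $U$, and this difference is $O(L_v)$. The two bounds together give the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mumford}}
Part (1) follows from \eqref{eq:neron} and Lemma~\ref{lem:lower}. For (2), we first show that
\begin{equation}\label{eq:ram}
\sum_{j(x')=j(x),\ x'\ne x}\lambda_v(x,x')=\sum_y(e_y-1)\lambda_v(x,y)+O(L_v).
\end{equation}
By Lemma~\ref{lem:good}, there are disjoint discs as in Lemma~\ref{lem:disc} around $0$, $1728$ and $\infty$. If $j(x)$ lies in the inner part of one of them, call that disc $U$. Otherwise let $U$ be such a disc centered at $j(x)$. Suppose that $x$ has coordinate $t$ in a component of degree $e$ over $U$.

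If $e=1$, both sides of \eqref{eq:ram} are $O(L_v)$ by Lemmas~\ref{lem:lower} and~\ref{lem:disc}. If $e>1$, use $\prod_{\zeta^e=1,\,\zeta\ne1}(1-\zeta T)=1+T+\dots+T^{e-1}$ to see that
\[
\sum_{x'\ne x}\lambda_U(x,x')=-(e-1)\log|t|+O(L_v).
\]
By Lemma~\ref{lem:disc}, this is the value of the left side of \eqref{eq:ram}, and also of the terms on the right above the center of $U$. The other branch points contribute $O(L_v)$, by \eqref{eq:fiber} and Lemma~\ref{lem:lower}. This proves \eqref{eq:ram}.

The classes in the fiber through $x$ sum to zero. So \eqref{eq:neron} and \eqref{eq:ram} give
\[
\pair xx=\sum_y(e_y-1)\sum_v\lambda_v(x,y)-2(1-\mu^{-1})h(x)+O(L).
\]
The double sum is at most $3h(x)+O(L)$, again by \eqref{eq:fiber} and Lemma~\ref{lem:lower}. This gives the upper bound. By \eqref{eq:neron} and the Riemann--Hurwitz formula, the same expression equals
\[
\frac{2\genus(X)}\mu h(x)-\sum_y(e_y-1)\pair xy+O(L).
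\]
Cusps have class zero, and $\sum_ye_y[y]=0$ over each fiber. The stated formula follows. \qed

\section{Hecke translates of a point}\label{sec:hecke}

\subsection{Two relations}
Fix $K$. For a rapidly decreasing bi-$K$-invariant function $F$ on $\GG$, define operators on $J_K(\Qbar)\otimes\C$ by
\[
T(F)[z]=\int_\GG F(g)[zg]\,dg,\qquad T^\vee(F)[z]=\int_\GG F(g)[zg^{-1}]\,dg.
\]
Let $\phi$ be a locally constant, compactly supported, bi-$K$-invariant function on $\Mat_2(\Af)$. Let $\hat\phi$ be its Fourier transform for the trace pairing and the standard additive character, normalized so that the indicator function of $\Mat_2(\Zhat)$ is its own transform.

\begin{prop}\label{prop:relations}
For every $t>0$ we have
\begin{align}
T\bigl(\phi\, e^{-2\pi t\|\cdot\|}\bigr)&=-t^{-2}\,T^\vee\bigl(\hat\phi\, e^{-2\pi\|\cdot\|/t}\bigr)&&\text{on }J_K(\Qbar)\otimes\C,\label{eq:F1}\\
T\bigl(\phi\,\|\cdot\|^{-1}e^{-2\pi t\|\cdot\|}\bigr)&=T^\vee\bigl(\hat\phi\,\|\cdot\|^{-1}e^{-2\pi\|\cdot\|/t}\bigr)&&\text{on }J_K(\Q)\otimes\C.\label{eq:F2}
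\end{align}
\end{prop}

\begin{proof}
The Hecke algebra acts on $J_K(\Qbar)\otimes\C$ through its action on $H^1(X_K(\C),\C)$. That is, it acts through $\prod_\pi\operatorname{End}(\pi^K)$, where $\pi$ runs over the representations of $\GG$ attached to newforms $f$ of weight $2$. The Mellin transform of $\Theta(t)=\int\phi(g)e^{-2\pi t\|g\|}\pi(g)\,dg$ is
\[
\Lambda(s)=(2\pi)^{-s}\Gamma(s)\int_\GG\phi(g)\|g\|^{-s}\pi(g)\,dg.
\]
Define $\Lambda^\vee$ in the same way from $\hat\phi$ and $\pi(g^{-1})$. By Godement and Jacquet \cite[Theorems 3.3 and 13.8]{GJ}, the last integral is $L(f,s)$ times a finite Dirichlet series, and $\Lambda(s)=-\Lambda^\vee(2-s)$. The sign is the archimedean root number in weight $2$. Mellin inversion gives \eqref{eq:F1}.

The $\pi$-isotypic factor of $J_K$ is isogenous over $\Q$ to a power of the abelian variety $A_f$. Suppose that $L(f,1)\ne0$. Then the same holds for the conjugates of $f$ \cite{Shi}, so $A_f(\Q)$ is finite by the theorem of Kolyvagin--Logachev and Kato \cite[Corollary 14.3]{Kat}. Thus every $\pi$ occurring in $J_K(\Q)\otimes\C$ has $L(f,1)=0$, and hence $\int_0^\infty\Theta=\Lambda(1)=0$. Split this integral at $t$ and apply \eqref{eq:F1} on $(0,t)$. This gives \eqref{eq:F2}.
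\end{proof}

\subsection{Borel and Cartan orders}\label{sec:orders}
Let $N=N_BN_C\ge3$ be odd and squarefree. Let $R\subset\Mat_2(\Zhat)$ consist of the matrices that are upper triangular modulo each $p\mid N_B$ and lie in a chosen subfield $\F_{p^2}\subset\Mat_2(\F_p)$ modulo each $p\mid N_C$. The index of $R$ is $Q=N_BN_C^2$. Put $X_R=X_{R^\times}$. This curve is geometrically connected, and its degree over the $j$-line is $\mu=Q^{1+o(1)}$.

For $p\mid N_C$, choose $s_p\in\GL_2(\Z_p)$ acting as conjugation on an unramified quadratic order lifting $\F_{p^2}$. The dual lattice of $R$ is $\varpi^{-1}R$, where $\varpi_p=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ for $p\mid N_B$, $\varpi_p=ps_p$ for $p\mid N_C$, and $\varpi_p=1$ otherwise. So the Fourier transform of $1_R$ is $Q^{-1}1_{\varpi^{-1}R}$. We have $\|\varpi\|=Q$, and $\varpi$ induces an involution $w$ of $X_R$.

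Let $T_n$ be the correspondence $x\mapsto\sum xg$ on $X_R$, where $g$ runs over $\{g\in R\cap\GG:\|g\|=n\}/R^\times$. These correspondences are multiplicative in $n$ and commute with $w$. For $n$ prime to $N$ they are the usual Hecke correspondences. Since $R$ is stable under the adjugate, \eqref{eq:F1} with $\phi=1_R$ and $t=1/Y$ reads
\begin{equation}\label{eq:effective}
\sum_{n\ge1}e^{-2\pi n/Y}T_n+\frac{Y^2}{Q}\sum_{n\ge1}e^{-2\pi nY/Q}\,T_nw=0.
\end{equation}
We will use the fact that all the coefficients in this relation are positive.

For $p\mid N$, comparing additive volumes gives $\sum_a p^{-2a}\deg T_{p^a}=\vol(R_p)/\vol(R_p^\times)\le(1-1/p)^{-2}$. Together with $\sum_{n\le Y}\sigma_1(n)\le Y^2$, this yields
\begin{equation}\label{eq:degrees}
\sum_{n\le Y}\deg T_n\ll_\epsilon Q^\epsilon Y^2.
\end{equation}

Let $x\in X_R$ be non-special, and let $x'\in X_R$ be non-cuspidal. Let $n_*=n_*(x,x')$ be the least $n$ with $x\in T_nx'$, or $\infty$ if there is none. The stabilizer in $\GG$ of a non-CM point is $\Q^\times$. So the multiplicity of $x$ in $T_nx'$ is $1$ if $n=n_*m^2$ for some $m\ge1$, and is $0$ otherwise. In particular, for $Y\ge1$,
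\begin{equation}\label{eq:diagonal}
\sum_{n\ge Y}\frac{\mult_x(T_nx')}n=\sum_{n_*m^2\ge Y}\frac1{n_*m^2}\le\frac2{\sqrt{n_*Y}}.
\end{equation}

\subsection{Near orthogonality}
With $x$ and $x'$ as above, put
\[
\nu_n=\sum_{y\in T_nx',\ y\ne x}|\pair xy|,\qquad\omega_n=n^{-1}e^{-2\pi n/Q^{3/4}}.
\]

\begin{prop}\label{prop:orth}
Let $H\ge h(x)+h(x')+\log^2N$.
\begin{enumerate}
\item For $Y\ge1$ we have $\sum_{n\ge Y}\omega_n\nu_n\ll H\bigl((n_*Y)^{-1/2}+Q^{-1/9}\bigr)$.
\item Suppose that $N=p$ is a prime tending to infinity, and that $\log^2p=o(H)$. Then, uniformly in $x$ and $x'$,
\[
\sum_{n\ge1}\omega_n\nu_n=o(H)\qquad\text{and}\qquad\pair xx=h(x)/6+o(H).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $1\le Y\le Q^{3/4}$. Apply \eqref{eq:effective} to $x'$ and pair with $x$. We obtain a vanishing sum of the real numbers $\pair xy$ with positive coefficients. The sum of the absolute values of its terms is therefore twice the sum of its positive terms. By Proposition~\ref{prop:mumford}, we have $\pair xy\le O(H+\log n)/\mu$ for $y\ne x$ in the $n$-th term, and $\pair xx\ll H$. Using \eqref{eq:degrees} and the multiplicities found above, we get
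\begin{equation}\label{eq:smooth}
\sum_ne^{-2\pi n/Y}\nu_n\ll_\epsilon H\Bigl(\sqrt{Y/n_*}+Y^{3/2}Q^{-1/2}+Q^\epsilon(1+Y^2/Q)\Bigr).
\end{equation}
For $Q^{1/3}\le Y\le Q^{3/4}$, this implies
\begin{equation}\label{eq:sharp}
\frac1Y\sum_{n\le Y}\nu_n\ll H\bigl((n_*Y)^{-1/2}+Q^{-1/8}\bigr).
\end{equation}

To treat smaller $Y$, let $\nu_n^0$ be the part of $\nu_n$ coming from primitive elements of $R$. Scalars in $\Q^\times$ act trivially, so
\[
\sum_{n\le Y}\nu_n=\sum_{n\le Y}\bigl\lfloor\sqrt{Y/n}\bigr\rfloor\nu_n^0\asymp\sqrt Y\sum_{n\le Y}\frac{\nu_n^0}{\sqrt n}.
\]
By \eqref{eq:smooth}, the last sum is $\ll H(n_*^{-1/2}+Q^{-1/8})$ for $Y=Q^{1/3}$, and hence for every smaller $Y$. So \eqref{eq:sharp} holds for all $1\le Y\le Q^{3/4}$. Now (1) follows by summing \eqref{eq:sharp} over dyadic intervals and using \eqref{eq:smooth} for the terms with $n>Q^{3/4}$.

(2) Taking $Y=1$ in (1) gives
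\begin{equation}\label{eq:single}
|\pair x{x'}|\ll H(n_*^{-1/2}+Q^{-1/9})\qquad(x'\ne x).
\end{equation}
If $x'$ is a CM point, then $n_*=\infty$, and this bound is $o(H)$. The curve $X_R$ has at most four elliptic points and $o(\mu)$ cusps, so $2\genus(X_R)/\mu\to1/6$. The formula for $\pair xx$ now follows from Proposition~\ref{prop:mumford}(2).

By (1), it remains to show that $\pair x{x'}=o(H)$ whenever $x'\ne x$. By \eqref{eq:single}, we may assume that $n=n_*>1$ is fixed and that $p>4n$. The two points are then related by the symmetric correspondence $T_n^0$ of cyclic $n$-isogenies. From now on constants may depend on $n$, and we put $L_v=\log p$ at finitely many further places depending on $n$.

Let $\Phi_n$ be the modular polynomial, and let $\mathcal B$ be the set of roots of $\Phi_n(T,T)$. Let $\mathcal F$ be the set of non-cuspidal $y$ with $y\in T_n^0y$. Such a point lies above $\mathcal B$, and its level structure is compatible with a non-scalar endomorphism of degree $n$. Since $p>4n$, the endomorphism is non-scalar modulo $p$, so it is compatible with at most two level structures. Hence $\mathcal F$ consists of $O(1)$ CM points of bounded height. We claim that
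\begin{equation}\label{eq:local}
\lambda_v(x,x')\le O\Bigl(L_v+\sum_{y\in\mathcal F\cup\{\text{cusps}\}}\max(0,\lambda_v(x,y))\Bigr).
\end{equation}

Choose disjoint good discs around $0$, $1728$, the points of $\mathcal B$, and their $n$-isogenous $j$-invariants. Around each $b\in\mathcal B$ choose a \emph{small} disc, contained in the inner part of the good disc, all of whose $n$-isogenous $j$-invariants lie in the inner parts of the good discs. By Lemma~\ref{lem:good} and the H\"older continuity of the roots of $\Phi_n$, we can do this with all radii $r$ satisfying $\log(1/r)\ll L_v$. Write $j=j(x)$ and $j'=j(x')$. There are three cases.

\emph{Near the cusp.} Suppose that $|q|<1$ at a finite place, or $|q|<e^{-5\pi n}$ at an archimedean place. The parameter of $j'$ is $q'=\zeta q^{a/a'}$, where $aa'=n$, $\zeta^n=1$, and $\zeta\ne1$ if $a=a'$. So $j'$ lies in the inner part of the cusp disc, and $|q-q'|\ge e^{-O(L_v)}\max(|q|,|q'|)$. Let $x\in U_y$. If also $x'\in U_y$, it follows that $|t-t'|\ge e^{-O(L_v)}|t|$. Whether or not $x'\in U_y$, Lemma~\ref{lem:disc} gives $\lambda_v(x,x')\le\lambda_v(x,y)+O(L_v)$.

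In the other two cases, $j$ and its $n$-isogenous $j$-invariants are integral at a finite place and bounded at an archimedean place. So Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:Phi}
\lambda_v(x,x')\le-\log|\Phi_n(j,j)|+O(L_v).
\end{equation}

\emph{Outside the small discs.} Here the right side of \eqref{eq:Phi} is $O(L_v)$.

\emph{In the small disc around $b$.} Let $x\in U_y$. If $y\in\mathcal F$, the right side of \eqref{eq:Phi} is $O(L_v-\log|j-b|)$. Since $e_y\le3$, Lemma~\ref{lem:disc} then gives \eqref{eq:local}. Suppose that $y\notin\mathcal F$. Consider the part of the correspondence $T_n^0$ lying over the small disc. Its connected component through $(x,x')$ contains a point $(y,y')$, and by connectedness $x'\in U_{y'}$. Since $y'\ne y$, we get $\lambda_v(x,x')\le O(L_v)$, from Lemma~\ref{lem:disc} if $j(y')=b$ and from Lemma~\ref{lem:lower} otherwise.

This proves \eqref{eq:local}. By \eqref{eq:neron} and Lemma~\ref{lem:lower},
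\[
\sum_v\max(0,\lambda_v(x,y))\le O(H/\mu)-\pair xy.
\]
This is $O(H/\mu)$ for each of the $o(\mu)$ cusps. It is $o(H)$ for each $y\in\mathcal F$, by \eqref{eq:single}. Summing \eqref{eq:local} over $v$ and using \eqref{eq:neron}, we get $\pair x{x'}\ge-o(H)$. The opposite inequality is Proposition~\ref{prop:mumford}(1).
\end{proof}

\section{Galois images at large primes}\label{sec:large}

\subsection{Isogenies of large prime degree}

\begin{prop}\label{prop:AL}
For each $d$ there is a constant $p_0(d)$ such that, for every prime $p>p_0(d)$, each non-special point $x\in X_0(p)$ of degree at most $d$ is Galois conjugate to $w_p(x)$.
\end{prop}

\begin{proof}
Suppose that there are counterexamples with $p\to\infty$, and put $h=h(x)$. A non-CM curve admits no isogeny of degree less than $p$ to a $p$-isogenous curve. So Theorem~\ref{thm:isog} gives $\log^2p=o(h)$.

Let $D$ be the sum of the conjugates of $x$, and let $Z=D-w_pD$. Then $\mult_x(Z)=1$. Since $[D]$ is rational, \eqref{eq:F2} with $N=N_B=p$, $\phi=1_R$ and $t=p^{-1/2}$ gives
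\[
\sum_nn^{-1}e^{-2\pi n/\sqrt p}\,[T_nZ]=0.
\]
Pair this relation with a point $y\in T_mx$, where $m$ is fixed. By Proposition~\ref{prop:orth}(2), the points other than $y$ contribute $o(h)$, while $\pair yy=h/6+o(h)$. By \eqref{eq:diagonal} we may then drop the exponential factors, and we obtain
\begin{equation}\label{eq:ay}
\sum_nn^{-1}\mult_y(T_nZ)=o(1).
\end{equation}

Let $Y=25d^2$. As formal sums of correspondences,
\[
\prod_{\ell\le Y}\Bigl(1-\frac{T_\ell}\ell+\frac1\ell\Bigr)\sum_n\frac{T_n}n=\sum_{\gcd(n,Y!)=1}\frac{T_n}n,
\]
where $\ell$ runs over primes. Apply both sides to $Z$ and take the multiplicity of $x$. On the left we get a bounded linear combination of the sums \eqref{eq:ay}, which is $o(1)$. On the right we get at least $1-4d/\sqrt Y=1/5$, by \eqref{eq:diagonal}. This is a contradiction.
\end{proof}

For the rest of this section and the next, fix $d$, and put $P=\max(p_0(60d),30d^2)$. We call a prime \textsf{large} if it exceeds $P$, and we let $S$ be the set of the remaining primes. Let $E$ be a non-CM elliptic curve over $k=\Q(j(E))$, where $[k:\Q]\le d$. Let $G\subset\GL_2(\Zhat)$ be generated by $-1$ and the image of $\Gal_k$ on the Tate module of $E$.

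\begin{cor}\label{cor:types}
If $p$ is large, then no non-CM elliptic curve over a field of degree at most $60d$ has two rational subgroups of order $p$. Hence every large prime $p$ is of exactly one of the following types for $E$.
\begin{itemize}
\item \textsf{Full}: $G\bmod p$ contains $\SL_2(\F_p)$.
\item \textsf{Borel}: $G$ stabilizes a unique line in $E[p]$. In this case $p\mid A(j(E))$.
\item \textsf{Cartan}: $G\bmod p$ normalizes a non-split Cartan subgroup.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that a curve has two such subgroups. By Proposition~\ref{prop:AL}, each conjugate of its $j$-invariant is $p$-isogenous to two other conjugates. The $p$-isogeny graph on non-CM $j$-invariants then contains a cycle, which is impossible.

It follows that $G\bmod p$ does not normalize a split Cartan subgroup, and that its projective image is not $A_4$, $S_4$ or $A_5$. Dickson's classification \cite[\S2]{Ser} leaves the three types listed. In the Borel case, Proposition~\ref{prop:AL} shows that $p\mid A(j(E))$.
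\end{proof}

\subsection{Entanglement}
For a Cartan prime $p$, put $W_p=E[p]$, and let $C_p\cong\F_{p^2}^\times$ be the Cartan subgroup. For a Borel prime $p$, let $W_p$ be either the stable line or the quotient of $E[p]$ by that line, and put $C_p=\F_p^\times$. In each case $C_p$ acts simply transitively on $W_p\setminus\{0\}$, and the action of $G$ on $W_p$ normalizes $C_p$.

\begin{theorem}\label{thm:entangle}
Let $M_1$ be a positive integer whose set of prime divisors is $S$. There is a constant $B=B(d,M_1)$ with the following property. Let $N$ be a product of distinct Borel and Cartan primes for $E$, and put $C_N=\prod_{p\mid N}C_p$. Let $G'$ be the image of $G$ in $\GL_2(\Z/M_1\Z)\times\prod_{p\mid N}\GL(W_p)$. If some character $\eta$ of $C_N$ is nontrivial on every $C_p$ and trivial on $G'\cap(1\times C_N)$, then $N\le B$.
\end{theorem}

\begin{proof}
Suppose that there are examples with $N\to\infty$. Implied constants may depend on $d$ and $M_1$. Write $N=N_BN_C$ according to the types of the primes, and let $r$ be the number of primes dividing $N_C$. Then $2^r=N^{o(1)}$. Put $h=h(j(E))$.

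\emph{Step 1: the height is large.} The curve $E$ has a cyclic isogeny of degree $N_B$ over $k$, so Theorem~\ref{thm:isog} bounds $N_B$ by a power of $2+h$. For $N_C$ we follow \cite{MW}. Over an extension of $k$ of degree at most $2^r$, Galois commutes with an endomorphism $\beta$ of $E[N_C]$ that is non-scalar modulo each prime. An integer matrix that kills the graph of $\beta$ in $E^2$ is divisible by $N_C$. So every isogeny from $E^2/\operatorname{graph}(\beta)$ to $E^2$ has degree at least $N_C^2$. Theorem~\ref{thm:isog} now shows that $h$ grows at least like a power of $N$. In particular $\log^2N=o(h)$.

\emph{Step 2: a test function.} Choose a basis $\alpha$ of the Tate module whose first vector spans the stable line at each $p\mid N_B$, and put $z=(E,\alpha)$. Let $R$ and $Q$ be as in Section~\ref{sec:orders}, using the given Cartan subgroups.

Suppose that $g\in\Mat_2(\Zhat)$ is upper triangular modulo $N_B$, and acts on $(\Z/M_1\Z)^2\times\prod W_p$ as $\gamma c$ with $\gamma\in G'$ and $c\in C_N$. Then put $\phi(g)=\eta(c)$. For all other $g\in\Mat_2(\Af)$, put $\phi(g)=0$. The hypothesis on $\eta$ makes $\phi$ well defined. It is bi-invariant under $K_0=K(M_1N)$, and it equals $1$ on $G$. Its support lies in $\bigcup_ssR$, where $s$ runs over the $2^r$ products of the elements $s_p$.

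The function $\phi$ is a sum of $O(2^r)$ products of local functions, one for each coset of $C_N$ in $G'C_N$. Since $\eta$ is nontrivial on $C_p$, the local Fourier transforms at $p\mid N$ are given by Gauss sums.
\begin{itemize}
\item At a Cartan prime, the transform is supported on $p^{-1}\Mat_2(\Z_p)$. Its absolute value is at most $p^{-4}\cdot p=p^{-3}$.
\item At a Borel prime, the local function is a character of one diagonal entry of an upper triangular matrix. The transform is supported on $\diag(p^{-1},1)\Mat_2(\Z_p)$ or on $\Mat_2(\Z_p)\diag(1,p^{-1})$. Its absolute value is at most $p^{-4}\cdot p^2\cdot p^{1/2}=p^{-3/2}$.
\end{itemize}
Thus $|\hat\phi|\ll2^rQ^{-3/2}$, and $\hat\phi$ is supported on a set $\delta_1\Mat_2(\Zhat)\delta_2$ with $\|\delta_1\delta_2\|=(M_1^2Q)^{-1}$.

\emph{Step 3: the relation.} Let $z'$ run over Galois conjugates of $z$ that represent its Galois orbit on $X(M_1N)$. Using the height pairing on that curve, put
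\[
\psi(g)=\pair z{z'g}/\vol(K_0).
\]
Let $t=Q^{-3/4}$. The sum of the classes $[z']$ is rational. So \eqref{eq:F2} shows that the two integrals
\[
I=\int\phi(g)\frac{e^{-2\pi t\|g\|}}{\|g\|}\psi(g)\,dg,\qquad I^\vee=\int\hat\phi(g)\frac{e^{-2\pi\|g\|/t}}{\|g\|}\psi(g^{-1})\,dg
\]
have the same average over $z'$. By Proposition~\ref{prop:mumford}(2), we have $\pair zz=h/6+o(h)$.

Let $\mathcal D$ be the set of $g$ such that $z'g=z$ on $X(M_1N)$. If it is nonempty, it equals $\Q^\times g_0K_0$, where $g_0\in\Mat_2(\Zhat)$ is primitive and $z'g_0=z$.

Let $K\supset K_0$ be a compact open subgroup with $\det K=\Zhat^\times$, and let $x,y$ be the images of $z,z'g$ on $X_K$. The projection formula gives $\int_{gK}\psi=\pair xy$. Suppose that the points of $z'gK$ have height $O(h+\log n)$. By Proposition~\ref{prop:mumford}(1), the positive part of $\psi$ on $gK\setminus\mathcal D$ has integral $\ll(h+\log n)\vol(K)$. Hence
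\begin{equation}\label{eq:abs}
\int_{gK\setminus\mathcal D}|\psi|\le O\bigl((h+\log n)\vol(K)\bigr)+\begin{cases}|\pair xy|&\text{if }y\ne x,\\ \pair zz-\pair xx&\text{if }y=x.\end{cases}
\end{equation}

\emph{Step 4: $I^\vee=o(h)$.} Take $K=\delta_1\GL_2(\Zhat)\delta_1^{-1}$. This group contains $K_0$, and $X_K$ has genus $0$. For each $n\ge1$, the set $\delta_1\Mat_2(\Zhat)\delta_2$ contains $\sigma_1(n)$ cosets $Kg$ with $\|g\|=n/(M_1^2Q)$. By \eqref{eq:abs}, each of them satisfies $\int_{g^{-1}K}|\psi|\ll h+\log n$. Therefore
\[
I^\vee\ll2^rQ^{-1/2}\sum_n\frac{\sigma_1(n)}ne^{-2\pi n/(M_1^2Q^{1/4})}(h+\log n)\ll2^rQ^{-1/4}h=o(h).
\]

\emph{Step 5: the complement of $\mathcal D$ contributes $o(h)$ to $I$.} Let $p$ be the largest prime dividing $N$, so that $p\to\infty$. We split the integral at $\|g\|=\sqrt p$.

For $\|g\|<\sqrt p$, enlarge $R$ to the order $R'$ of level $p$. The support of $\phi$ lies in at most two sets $sR'$. Apply \eqref{eq:abs} with $K=R'^\times$. The error terms sum to $o(h)$, by \eqref{eq:degrees}. The terms with $y\ne x$ sum to $o(h)$, by Proposition~\ref{prop:orth}(2). The same proposition gives $\pair zz-\pair xx=o(h)$, so by \eqref{eq:diagonal} the terms with $y=x$ also sum to $o(h)$.

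For $\|g\|\ge\sqrt p$, apply \eqref{eq:abs} with $K=R^\times$ to each set $sR$. Let $n_*(s)$ be the number $n_*$ for the images of $z$ and $z's$ on $X_R$. By Proposition~\ref{prop:orth}(1), \eqref{eq:degrees} and \eqref{eq:diagonal}, the contribution is
\begin{equation}\label{eq:long}
\ll h\,p^{-1/4}\sum_sn_*(s)^{-1/2}+2^rQ^{-1/9}h.
\end{equation}
If $n_*(s)$ is finite, then $n_*(s)=m^2\|g_0\|$ for a positive integer $m$ with $mg_0\in sR$. For each $\ell\mid N_C$, the primitive matrix $g_0$ lies in at most one of $R_\ell$ and $s_\ell R_\ell$. If it does not lie in the one selected by $s$, then $\ell\mid m$. Hence
\[
\sum_sn_*(s)^{-1/2}\le\prod_{\ell\mid N_C}(1+1/\ell)\ll\log p,
\]
and \eqref{eq:long} is $o(h)$.

\emph{Step 6: the main term.} When $\mathcal D$ is nonempty, its contribution to $I$ is
\[
\pair zz\sum_{m\ge1}\phi(mg_0)\,\omega_{m^2\|g_0\|}.
\]
Matrices in the support of $\phi$ are invertible modulo $M_1$. So a nonzero term with $m^2\|g_0\|>1$ has $m^2\|g_0\|>P$. As in \eqref{eq:diagonal}, such terms have total absolute value at most $2/\sqrt P<1/(2d)$.

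A term with $m^2\|g_0\|=1$ occurs exactly when $j(z')=j(z)$. This happens for a proportion $1/[k:\Q]\ge1/d$ of the points $z'$. In that case $z'$ is conjugate to $z$ over $k$, so $g_0\in G$ and $\phi(g_0)=1$. The average of $I$ therefore has real part at least $h/(12d)-o(h)$. This contradicts Steps 3 and 4.
\end{proof}

\subsection{Higher powers of a large prime}
Let $p$ be a Borel or Cartan prime, and let $u\in T_pE$ be a primitive vector. In the Borel case, take $W_p$ to be the stable line if that line contains $u\bmod p$, and to be the quotient otherwise. The \textsf{symbol} of $u$ is the space $W_p$ together with the nonzero image of $u$ in it.

\begin{lemma}\label{lem:lift}
Let $\Sigma$ be a finite set of Borel and Cartan primes, let $p\in\Sigma$, and let $a\ge1$. Let $u,u'\in T_pE$ be primitive vectors with the same symbol. Then some element of $G$ sends $u$ to $u'$ modulo $p^a$ and acts trivially on $T_\ell E$ for every $\ell\in(S\cup\Sigma)\setminus\{p\}$.
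\end{lemma}

\begin{proof}
Choose an extension $F$ of a $p$-adic completion of $k$ over which $E$ has good or split multiplicative reduction, with absolute ramification index $e\le6d$.

Suppose first that the reduction is ordinary or multiplicative. Inertia acts on $E[p]$ with two $\F_p$-valued characters whose ratio has order at least $(p-1)/e>4$. This cannot happen in the normalizer of a non-split Cartan subgroup, so $p$ is a Borel prime. Choose a basis in which the $p$-adic image of $G$ consists of matrices $\left(\begin{smallmatrix}*&b\\pc&*\end{smallmatrix}\right)$. Let $\mathcal I$ be the group of such matrices in $\SL_2(\Z_p)$ that are unipotent modulo $p$. Its Frattini quotient is $\F_p^2$, via $(b,c)\bmod p$, and it acts transitively on the vectors with a given symbol.

Let $G_2\subset G$ be the closed subgroup generated by commutators of squares. Its $p$-adic image lies in $\mathcal I$. Apply Corollary~\ref{cor:types} to $E$ and to its quotient by the stable line. It shows that, among the elements of $G$ that are unipotent modulo $p$, there is one with $b\not\equiv0$ and one with $c\not\equiv0$. Some square in $G$ acts on $(b,c)$ by conjugation as $\diag(\theta,\theta^{-1})$ with $\theta^2\ne1$. So the image of $G_2$ in $\F_p^2$ has both projections nonzero and is stable under this matrix. It is therefore all of $\F_p^2$, and $G_2$ surjects onto $\mathcal I$.

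At any other $\ell\in\Sigma$ the image of $G_2$ is a pro-$\ell$ group, and at $\ell\in S$ its order is prime to $p$. So $\mathcal I$ is a direct factor of the image of $G_2$ at $S\cup\Sigma$. This proves the lemma in the first case.

Now suppose that the reduction is supersingular. We use wild inertia, which acts trivially on $T_\ell E$ for all $\ell\ne p$; compare \cite{Smi}. Normalize the valuation so that $p$ has valuation $1$. Let $\vartheta\in\frac1e\Z_{>0}\cup\{\infty\}$ be the valuation of the coefficient of $T^p$ in the series $[p](T)$ of the formal group. The Newton polygon gives two possibilities.
\begin{itemize}
\item If $\vartheta\ge1$, every point of order $p$ has valuation $1/(p^2-1)$. Then inertia stabilizes no line, so $p$ is a Cartan prime.
\item If $\vartheta<1$, the nonzero points of one line have valuation $(1-\vartheta)/(p-1)$, and the other points of order $p$ have valuation $\vartheta/(p^2-p)$. Then $E[p]$ is wildly ramified, so $p$ is a Borel prime and this line is the stable line.
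\end{itemize}
In both cases wild inertia preserves symbols.

These valuations are less than $1/e$, while the coefficients of $[p](T)$ below degree $p^2$ have valuation at least $1/e$. So each further division by $p$ divides the valuation by $p^2$. The orbit of a torsion point under wild inertia has size at least the $p$-part of the denominator of its valuation. For a point of order $p^a$, this $p$-part is $p^{2a-1}$ if $W_p$ is a quotient line, and $p^{2a-2}$ otherwise. In each case it equals the number of vectors modulo $p^a$ with the given symbol. So wild inertia acts transitively on them.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By (B4), the image of $G$ in $\prod_{\ell\in S}\GL_2(\Z_\ell)$ contains an open subgroup that depends only on $d$. The closed second derived subgroup of that subgroup is open in $\prod_{\ell\in S}\SL_2(\Z_\ell)$. So it contains the principal congruence subgroup $\Gamma$ of this product of some level $M_1=M_1(d)$, and we may assume that the set of prime divisors of $M_1$ is $S$. Let $B=B(d,M_1)$ be as in Theorem~\ref{thm:entangle}, and put
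\[
M=M_1\prod_{P<p\le B}p.
\]

Let $j=j(E)$, and let $n$ be a multiple of $MA(j)$. We claim that any two primitive vectors $u,u'\in\Zhat^2$ that are congruent modulo $MA(j)$ lie in the same $G$-orbit modulo $n$.

Let $\Sigma$ be the set of Borel and Cartan primes dividing $n$. The vectors $u$ and $u'$ have the same symbol at every $p\in\Sigma$ with $p\le B$. They also have the same symbol at every Borel prime, because such primes divide $A(j)$. Let $\bar u\in\prod_{p\in\Sigma}(W_p\setminus\{0\})$ be the tuple of symbols of $u$. Let $\Omega$ be its orbit under $\{g\in G:g\equiv1\bmod M_1\}$. We regard $\Omega$ as a subset of $\prod_{p\in\Sigma}C_p$ by means of $c\mapsto c\bar u$.

Let $\eta$ be a character of $\prod_{p\in\Sigma}C_p$ with $\sum_{c\in\Omega}\eta(c)\ne0$, and let $N$ be the product of the primes at which $\eta$ is nontrivial. The projection $\Omega_N$ of $\Omega$ to $C_N$ is again an orbit, and the fibers of $\Omega\to\Omega_N$ have equal size. So the sum of $\eta$ over $\Omega_N$ is nonzero. Since $\Omega_N$ is stable under $G'\cap(1\times C_N)$, the character $\eta$ is trivial on that group. Theorem~\ref{thm:entangle} gives $N\le B$. By Fourier inversion, $\Omega$ is therefore stable under $C_p$ for every $p\in\Sigma$ with $p>B$.

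We now move $u$ to $u'$ in four steps.
\begin{enumerate}
\item By what we have just shown, an element of $G$ congruent to $1$ modulo $M_1$ makes the symbols agree at all primes of $\Sigma$.
\item The image of $G$ in $\prod_{p\in\Sigma}\GL(W_p)$ is metabelian. So every element of $\Gamma$ lifts to an element of $G$ acting trivially on all the $W_p$. The group $\Gamma$ is transitive on primitive vectors with a given reduction modulo $M_1$. Hence we can make the vectors agree at the primes of $S$ without changing the symbols.
\item By Lemma~\ref{lem:lift}, we can make them agree modulo $n$ at the primes of $\Sigma$, one prime at a time.
\item By (B3), we can do the same at the full primes dividing $n$.
\end{enumerate}
This proves the claim.

Now let $n$ be arbitrary, and put $m=\gcd(n,MA(j))$. Consider two geometric points of $X_1(n)$ above $j$ with the same image in $X_1(m)$. After a change of sign, they are represented by primitive vectors that are congruent modulo $m$. By the Chinese remainder theorem, we may choose the vectors to be congruent modulo $MA(j)$. The claim, applied at level $nMA(j)$, shows that the two points are Galois conjugate.

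So the fiber of $f$ through $x$ is a single closed point. Since $f$ is unramified above a non-CM $j$-invariant, we get $\deg(x)=\deg(f)\deg(f(x))$. The last assertion of the theorem follows from (B2). \qed

\begin{remark}
As in \cite{BELOV}, the constant $M$ is ineffective, because (B4) rests on Faltings's theorem.
\end{remark}

\section{Finiteness of isolated $j$-invariants}\label{sec:cor}

By Theorem~\ref{thm:main} and (B1), there are only finitely many non-CM isolated $j$-invariants for which both the degree and $A(j)$ are bounded. There are also only finitely many CM $j$-invariants of bounded degree. For the opposite direction we use the following argument from \cite{Bou}.

\begin{lemma}\label{lem:sporadic}
Let $y\in X_0(p)$ be a non-special point of degree at most $d$, where $p>229d$ is prime. Then $X_1(p)$ has a sporadic point above $j(y)$. For fixed $d$, a given $j$-invariant arises in this way from only finitely many $p$.
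\end{lemma}

\begin{proof}
A point of $X_1(p)$ above $y$ has degree at most $d(p-1)/2$, so it is sporadic by (B5). The second assertion follows from Theorem~\ref{thm:isog}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The first assertion holds because $A(j)=1$ for the non-CM $j$-invariants in question. The implication (1)$\Rightarrow$(2) follows from (B1), and (2)$\Rightarrow$(3) follows from Lemma~\ref{lem:sporadic}. Pulling back points along $X_0(p)\to X_0^+(p)$ gives (3)$\Rightarrow$(4). Finally, if $p\mid A(j)$, then $X_0^+(p)$ has a non-special point of degree $[\Q(j):\Q]/2$. So (4) bounds $A(j)$, and we can absorb it into $M$. This gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
If the prime isogeny degrees over $k$ are bounded, then so is $A(j)$ for $j\in k$. Hence $k$ contains finitely many isolated $j$-invariants. The converse follows from Lemma~\ref{lem:sporadic}.

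In case a), we have $A(j)=1$ for all non-CM $j\in k$. In case c), the isogeny degrees are bounded by \cite[Corollary 2]{LV}. For quadratic fields, case b) follows from \cite[Theorem B]{Mom}.

For the other abelian fields we follow Momose's argument. Let $\theta$ be the character of a $k$-rational $p$-isogeny, where $p$ is large in terms of $k$, and let $\chi$ be the mod $p$ cyclotomic character. Since $k$ contains no Hilbert class field of an imaginary quadratic field, \cite[Theorem 1]{LV} gives $\theta^{12}=\chi^6$ and $p\equiv3\bmod4$.

By \cite{OAI}, no Dirichlet $L$-function vanishes in $\operatorname{Re}(s)>7/8$. The field $k'=k(\sqrt{-p})$ is abelian, so the explicit formula gives
\[
\sum_{\substack{\ell\le Y\\ \ell\text{ splits completely in }k'}}\log\ell=\frac Y{[k':\Q]}+O_k\bigl(Y^{7/8}\log^2(pY)\bigr).
\]
Hence some prime $\ell\le p^{1/4}$ splits completely in $k'$, and this prime is a square modulo $p$. Let $\sigma\in\Gal_k$ be a Frobenius element above $\ell$. Then $\xi=\theta(\sigma)^2/\ell$ is a square in $\F_p^\times$ with $\xi^6=1$. Since $p\equiv3\bmod4$, we get $\xi^3=1$.

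If the curve has potentially multiplicative reduction at the chosen place, then $\xi=\ell^{\pm1}$, so $p\mid\ell^3-1$. If it has potentially good reduction, choose $\sigma$ to be a Frobenius element of a totally ramified extension over which the reduction is good. The trace of $\sigma$ is then an integer $a$ with $a^2\le4\ell$, and
\[
a^2\equiv\ell(\xi+2+\xi^{-1})\equiv\ell\text{ or }4\ell\pmod p.
\]
Neither $\ell$ nor $4\ell$ is the square of an integer, so $p\le4\ell$. Both conclusions contradict $\ell\le p^{1/4}$ for large $p$.
\end{proof}

\begin{thebibliography}{BELOV}

\bibitem[BP]{BP} Yu. Bilu and P. Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. 173 (2011).

\bibitem[Bou]{Bou} A. Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354.

\bibitem[BE]{BE} A. Bourdon and \"O. Ejder, \emph{Rational isolated $j$-invariants from $X_1(\ell^n)$ and $X_0(\ell^n)$}, arXiv:2506.19560.

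\bibitem[BELOV]{BELOV} A. Bourdon, \"O. Ejder, Y. Liu, F. Odumodu and B. Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. 357 (2019).

\bibitem[BGRW]{BGRW} A. Bourdon, D. Gill, J. Rouse and L. Watson, \emph{Odd degree isolated points on $X_1(N)$ with rational $j$-invariant}, arXiv:2006.14966.

\bibitem[BHK+]{BHK} A. Bourdon, S. Hashimoto, T. Keller, Z. Klagsbrun, D. Lowry-Duda, T. Morrison, F. Najman and H. Shukla, \emph{Towards a classification of isolated $j$-invariants}, arXiv:2311.07740.

\bibitem[Cal]{Cal} C. Calger, \emph{Isolated points on modular curves of prime-power level}, arXiv:2512.11996.

\bibitem[DM]{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. reine angew. Math. 490 (1997).

\bibitem[DR]{DR} B. Dwork and P. Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. 256 (1979).

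\bibitem[Ejd]{Ejd} \"O. Ejder, \emph{Isolated points on $X_1(\ell^n)$ with rational $j$-invariant}, arXiv:2201.09002.

\bibitem[GR]{GR} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).

\bibitem[GJ]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Kat]{Kat} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, 1985.

\bibitem[LV]{LV} E. Larson and D. Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014).

\bibitem[LFL]{LFL} S. Le Fourn and P. Lemos, \emph{Residual Galois representations of elliptic curves with image contained in the normaliser of a nonsplit Cartan}, Algebra Number Theory 15 (2021).

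\bibitem[MW]{MW} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993).

\bibitem[Maz]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Mer]{Mer} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

\bibitem[Mom]{Mom} F. Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. 97 (1995).

\bibitem[Mum]{Mum} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965).

\bibitem[OAI]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem[Par]{Par} P. Parent, \emph{Heights on squares of modular curves}, Algebra Number Theory 12 (2018).

\bibitem[Paz]{Paz} F. Pazuki, \emph{Modular invariants and isogenies}, Int. J. Number Theory 15 (2019).

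\bibitem[Sel]{Sel} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Shi]{Shi} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977).

\bibitem[Smi]{Smi} H. Smith, \emph{Ramification in division fields and sporadic points on modular curves}, Res. Number Theory 9 (2023).

\bibitem[Ter]{Ter} K. Terao, \emph{Degrees of points with rational $j$-invariant on $X_0(n)$ and $X_1(n)$}, arXiv:2507.13199.

\bibitem[Tur]{Tur} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem[Zha]{Zha} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993).

\end{thebibliography}

\end{document}
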